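\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Electrical conductivity of dispersions of hard-core--penetrable-shell particles:\\
an equation with a proved error bound, exact for broad size distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a closed differential equation for the effective static conductivity of dispersions of spheres with hard cores and graded, freely overlapping shells, the local conductivity being set by the nearest particle. Its input is the same as that of the Bruggeman-type equation of Sushko and Semenov: the shell profile and the volume concentrations. For random sequential packings with any size distribution, we bound its error by an explicit pair integral of that distribution. For equal spheres, sequentially packed or in equilibrium, the error is $O(c^2)$ in the core concentration $c$, whereas the Bruggeman-type equation is shown to fail at order $c$. For radii spread evenly over a logarithmic range $\Lambda$, the error is $O(1/\Lambda)$ at every concentration and every finite contrast. No gaps between the sizes are needed. The broadly polydisperse model is thus solved exactly. For uniform conducting shells on poorly conducting cores, the solution has at most one maximum in $c$. In the limit of insulating cores, the whole curve and its maximum are found in closed form.
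\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

This paper has three aims: (1) to derive an equation for the effective static conductivity $\sigma_{\rm eff}$ of dispersions of hard-core--penetrable-shell spheres, with a proved bound on its error; (2) to compare it with the equation of Sushko and Semenov \cite{SS} and with known exact results; and (3) to solve it for poorly conducting cores in conducting shells, the usual picture of a composite solid electrolyte.

In such electrolytes an insulating filler first raises the conductivity and then, as more is added, lowers it \cite{Liang}. The rise is attributed to conducting layers around the grains. These layers are graded and overlap, which makes the homogenization problem difficult. Earlier work is of three kinds.

(i) Closures in terms of volume concentrations. Using the compact group approach, Sushko and Semenov \cite{SS} obtained the equation
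\begin{equation}\label{SS}
\left\langle \frac{\sigma({\bf r})-\sigma_{\rm B}}{\sigma({\bf r})+2\sigma_{\rm B}}\right\rangle=0,
\end{equation}
where $\sigma({\bf r})$ is the local conductivity and the brackets denote the ensemble average. They fitted it to simulations and experiments and argued that $\sigma_{\rm B}=\sigma_{\rm eff}$ in the static limit.

(ii) Bounds and expansions. Variational bounds \cite{HS,Torquato} hold at all concentrations but do not determine $\sigma_{\rm eff}$. Cluster expansions for penetrable spheres \cite{Torquato84,Torquato} describe low concentrations. The Clausius--Mossotti formula and the smooth dependence on concentration have been proved in \cite{DG16,DG22,DGCM}.

(iii) Differential schemes. Bruggeman's differential rule \cite{Bruggeman,Sen,Norris} is realized by hierarchical media built from infinitely separated generations of inclusions \cite{Avellaneda}; see \cite{Milton85} for the symmetric rule and \cite{Shen} for recent estimates in homogenization with infinitely many scales. Garboczi and Berryman \cite{GB} applied a differential scheme to coated grains by replacing each grain with an equivalent uniform one. This is the closest earlier work. It is an approximation for penetrable shells, because the material in the shell of a large particle depends on the small particles lying there.

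We handle overlap by following a whole function instead of a single effective conductivity. This function gives the effective conductivity of the smaller particles at each depth within the shell of a larger one. We show that it obeys a closed evolution equation, up to an error controlled by the size distribution. The result is stated in Eqs.~(\ref{main1})--(\ref{bound}). To our knowledge, it is the first exact solution at arbitrary concentration and finite contrast for a random three-dimensional dispersion with overlapping graded shells. Exactness holds in the limit of a broad size distribution. For equal spheres we gain one order in concentration over Eq.~(\ref{SS}).

Section~\ref{sec:basics} defines the model and lists the published results used. The evolution equation is introduced in Sec.~\ref{sec:flow}. It is justified for freely overlapping particles in Secs.~\ref{sec:deriv} and \ref{sec:response}, and for hard cores in Sec.~\ref{sec:hard}. The final equations are given in Sec.~\ref{sec:equations}, compared with other results in Sec.~\ref{sec:comparison}, and applied in Sec.~\ref{sec:application}. Section~\ref{sec:conclusion} is a summary.

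\section{\label{sec:basics} Basic equations and definitions}

\subsection{The model}

A particle $y$ has center ${\bf r}_y$, core radius $R_y$, and outer radius $(1+\delta_M)R_y$. For a configuration $X$ of particles, put
\[
w_y({\bf r})=\frac{|{\bf r}-{\bf r}_y|^3}{R_y^3},\qquad w_X=\min_{y\in X}w_y .
\]
Let $W=(1+\delta_M)^3$, and let $B_y$ be the ball $w_y<W$. The local conductivity is $\sigma({\bf r})=s(w_X({\bf r}))$, where
\begin{equation}\label{profile}
s(w)=\begin{cases}\sigma_1, & w<1,\\
\sigma_2(u), & 1\le w=(1+u)^3<W,\\
\sigma_0, & w\ge W.\end{cases}
\end{equation}
For equal radii this is the nearest-particle rule of \cite{SS}. We assume that $s$ is right-continuous, has finite total variation ${\rm Var}\,s$, and satisfies $0<\sigma_-\le s\le\sigma_+$. The volume concentration of the region $w_X\le w$ is denoted by $\phi(w)$, so that $c=\phi(1)$.

The sizes are described by a measure $\mu$ on a compact interval of positive radii, with total mass $|\mu|=t$. Trial particles form a Poisson process $P$ with intensity
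\[
n_\mu(dy)=\frac{d{\bf r}_y\,\mu(dR_y)}{4\pi R_y^3/3}.
\]
The mean number of them with $w_y({\bf r})\le w$ is $tw$, so
\begin{equation}\label{void}
{\rm Prob}(w_P>w)=e^{-tw}.
\end{equation}

The trial particles are examined in order of decreasing radius, with ties broken at random. One is accepted unless its core overlaps a core already accepted. The accepted particles form the dispersion $X$. This is well defined in infinite volume, since the mean number of ordered chains of $n$ overlapping cores starting from a given core is at most ${\rm const}^n/n!$. For equal radii it is ordinary random sequential addition. The equilibrium hard-sphere fluid is treated in Sec.~\ref{sec:hard}.

Throughout, $C$ denotes constants that depend only on $\sigma_\pm$, $W$, ${\rm Var}\,s$, and an upper bound for $t$. They never depend on the radii. Positive exponents $\gamma,\gamma_1,\gamma_2,\alpha$ depend only on $\sigma_+/\sigma_-$.

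\subsection{Published results used}

Let $a({\bf r})$ be a stationary, ergodic, statistically isotropic conductivity with values in $[\sigma_-,\sigma_+]$. Let $\sigma[a]$ be its effective conductivity and ${\bf e}$ a unit vector.

(1) \emph{Variational principles} \cite{JKO}. One has
\begin{equation}\label{var}
\sigma[a]=\min\langle a|{\bf E}|^2\rangle,\quad
\frac1{\sigma[a]}=\min\langle a^{-1}|{\bf J}|^2\rangle .
\end{equation}
Here ${\bf E}$ is curl-free, ${\bf J}$ is divergence-free, and both are jointly stationary with $a$ and have mean ${\bf e}$. In particular, $\sigma[a]$ is monotone in $a$ and Lipschitz in the supremum norm. If $a$ is a finite-range function of a Poisson process, then $\sigma[a]$ is the limit of the mean conductivity of the same model on a large torus \cite{BP}.

(2) \emph{Meyers' estimate} \cite{Meyers}. There is $p>2$, depending on $\sigma_+/\sigma_-$, with the following property. If ${\rm curl}\,{\bf E}=0$ and ${\rm div}(a{\bf E})=0$ in a ball $2B$, then the mean of $|{\bf E}|^p$ over $B$ is at most $C$ times the power $p/2$ of the mean of $|{\bf E}|^2$ over $2B$. By the ergodic theorem, the minimizers in Eq.~(\ref{var}) then have $p$th moments bounded by $C$.

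(3) \emph{Finite-size conductivities} \cite[Theorem 3.1]{AS}, \cite[Chap.~2]{AKM}. For a cube $Q$, let ${\bf q}\cdot A_D{\bf q}$ be the least mean of $a|\nabla U|^2$ over $Q$ among potentials $U$ equal to ${\bf q}\cdot{\bf r}$ on $\partial Q$. Let ${\bf q}\cdot A_N{\bf q}$ be the least mean among potentials with mean gradient ${\bf q}$. If $a$ has range of dependence $\rho$ and $Q$ has side $\ell=3^n\rho$, then
\begin{equation}\label{AS}
\langle|A_D-\sigma[a]|+|A_N-\sigma[a]|\rangle\le C(\rho/\ell)^{\gamma}.
\end{equation}

(4) \emph{Poisson calculus} \cite{LP}. Put $D_yH(P)=H(P+y)-H(P)$. In finite volume and for bounded $H$, the derivative of $\langle H\rangle$ along an added intensity $n$ is $\int n(dy)\langle D_yH\rangle$. The mean of a sum over distinct points of $P$ equals the integral, against the intensities, of the mean with those points added to $P$ (Mecke's formula).

\section{\label{sec:flow} Differential approach to overlapping shells}

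Consider a sphere with conductivity $f(x)$, where $x$ is proportional to $r^3$ and $f$ is constant near $x=0$. A potential $g(r)\cos\vartheta$ obeys $(r^2fg')'=2fg$. Hence $Y=frg'/g$ obeys the known Riccati equation \cite{Dong,MiltonBook}
\begin{equation}\label{riccati}
3x\frac{dY}{dx}=\frac{(f-Y)(Y+2f)}{f},
\end{equation}
with $Y=f$ near the center. The number $Y(x)$ is the ratio of the mean current to the mean field in the ball bounded by the surface $x$. Define
\begin{equation}\label{F}
{\cal F}[f](x)=3xf\beta,\qquad \beta=\frac{Y-f}{Y+2f}.
\end{equation}
If this ball is placed in a uniform medium of conductivity $f(x)$ and a field ${\bf e}$, the mean field inside it is $(1-\beta){\bf e}$. Taking $x=w_y$ and writing $a$ for the resulting conductivity, we get
\begin{equation}\label{dipole}
\frac{3}{4\pi R_y^3}\int[a({\bf r})-f(x)]\,{\bf e}\cdot{\bf E}\,d{\bf r}={\cal F}[f](x).
\end{equation}

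The number $Y(x)$ is also the least mean energy in the ball for the boundary potential ${\bf e}\cdot{\bf r}$. So it lies between the extreme values of $f$. Moreover, the minimizer is obtained by inverting a coercive operator that is linear in $f$. Therefore ${\cal F}$ has bounded first and second derivatives in the supremum norm, as long as $x$ is bounded and $f$ stays between two positive constants.

The evolution equation is
\begin{equation}\label{flow}
\partial_\tau\Sigma={\cal F}[\Sigma],\qquad \Sigma(0,x)=s(x).
\end{equation}
Picard iteration gives a unique local solution. Since $|\beta|<1$, it stays between $se^{-3x\tau}$ and $se^{3x\tau}$ and exists for all $\tau$. We need three properties.

(a) \emph{Uniform layers stay uniform.} Where $f$ is constant, Eq.~(\ref{riccati}) gives $(x\beta)'=0$, so ${\cal F}[f]$ is constant there too. Thus $\Sigma(\tau,\cdot)$ is constant on every interval on which $s$ is.

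(b) \emph{Scaling.} The solution with initial profile $s(x/t)$ is $\Sigma(t\tau,x/t)$.

(c) \emph{Stability.} If two initial profiles agree at $x_1$, then for bounded $\tau$ and $x_1$
\begin{equation}\label{stab}
|\Sigma-\tilde\Sigma|(\tau,x_1)\le C\int_0^{x_1}|s-\tilde s|\,dx .
\end{equation}
To prove this, put $k=Y/f$ and vary $f$ in Eq.~(\ref{riccati}):
\[
(x\,\delta Y)'=\frac{2(1-k)}{3x}\,x\,\delta Y+\frac{2+k^2}{3}\,\delta f .
\]
Equation (\ref{riccati}) also gives
\[
3x\frac{Y'}{Y}=3(1-k)+\frac{2(1-k)^2}{k},
\]
so $(1-k)/x\le Y'/Y$. The integrating factor is therefore at most $(\sup f/\inf f)^{2/3}$, and $x|\delta Y|\le C\int_0^x|\delta f|$. Consequently
\[
|{\cal F}[f]-{\cal F}[\tilde f]|(x)\le Cx|f-\tilde f|(x)+C\int_0^x|f-\tilde f| .
\]
Gronwall's inequality, applied to the sum of the $L^1$ distance on $[0,x_1]$ and the distance at $x_1$, gives Eq.~(\ref{stab}).

\section{\label{sec:deriv} Concentration derivatives of the effective conductivity}

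We first let the cores overlap as well. Take a profile $f$ on $[0,W]$ with values in $[\sigma_-,\sigma_+]$, a size measure $\nu$, and a level $0\le v\le W$. Define
\begin{equation}\label{S}
S_f(\nu,v)=\sigma\big[f(\min\{w_P,v\})\big],
\end{equation}
where $P$ has intensity $n_\nu$. This is the effective conductivity of the particles $P$ at the level $v$ inside a much larger particle. Clearly $S_f(0,v)=f(v)$.

We claim that, for all size measures $\nu,\nu_1,\dots,\nu_k$,
\begin{equation}\label{deriv}
\Big|\partial_{h_1}\cdots\partial_{h_k}S_f\Big(\nu+\sum_ih_i\nu_i,v\Big)\Big|\le C_k\prod_i|\nu_i|
\end{equation}
when all $h_i\ge0$. The method is that of the $\ell^1$--$\ell^2$ estimates of Duerinckx and Gloria \cite{DG16,DG22} and of Giunti \emph{et al.} \cite{GGMN}. We give the proof because the constants must be independent of the radii.

Work on a large torus and fix a configuration, with conductivity $a$ and field ${\bf E}$ of mean ${\bf e}$. Let $\|\cdot\|$ be the root mean square over the torus. Let $H$ be the mean of ${\bf e}\cdot a{\bf E}$, which is the conductivity of the torus.

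Consider additional particles $y_i$, $i\in K=\{1,\dots,k\}$. Let $\chi_i$ be the indicator of $B_{y_i}$, and put
\[
m_i=\int n_{\nu_i}(dy_i)\,\chi_i({\bf r})=W|\nu_i| .
\]
For $I\subset K$, let $D_I$, $n_I$, $\chi_I$, and $m_I$ be the products over $i\in I$ of $D_{y_i}$, $n_{\nu_i}$, $\chi_i$, and $m_i$. A particle changes $a$ only inside its own ball, so $|D_Ia|\le C\chi_I$. We prove by induction on $|K|+|A|$ that, for $A\subset K$,
\begin{equation}\label{N}
N(K,A)\equiv\int n_{K\setminus A}\Big\|\int n_A\,D_K{\bf E}\Big\|^2\le C\,m_Km_A .
\end{equation}
For empty $K$ this is the energy bound $\|{\bf E}\|\le C$.

For nonempty $K$, the product rule for differences gives
\begin{gather*}
\int n_A\,D_K(a{\bf E})=\sum_{I\cup J=K}{\bf T}_{IJ},\\
{\bf T}_{IJ}=\int n_A\,(D_Ia)(D_J{\bf E}).
\end{gather*}
In ${\bf T}_{IJ}$ the variables in $A\setminus I$ enter only $D_J{\bf E}$. Integrate over them first, and apply the Cauchy--Schwarz inequality in the variables in $A\cap I$:
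\[
|{\bf T}_{IJ}|^2\le C\,m_{A\cap I}\int n_{A\cap I}\,\chi_I\Big|\int n_{A\setminus I}D_J{\bf E}\Big|^2 .
\]
Now integrate over $K\setminus A$ and average over the torus. Each variable outside $J$ enters only through $\chi_i$ and gives a factor $m_i$. For the others use $\chi_i\le1$. The result is
\begin{equation}\label{T}
\int n_{K\setminus A}\|{\bf T}_{IJ}\|^2\le C\,m_{A\cap I}\,m_{K\setminus J}\,N(J,A\setminus I).
\end{equation}

The terms with $J=K$ and $I\cap A=\emptyset$ add up to $a'\int n_AD_K{\bf E}$, where $a'$ is the conductivity with the particles $K\setminus A$ added. In every other term $|J|+|A\setminus I|<|K|+|A|$, so by induction the right side of Eq.~(\ref{T}) is at most $Cm_Km_A$. The sum of all terms is divergence-free, and $\int n_AD_K{\bf E}$ is the gradient of a periodic function. These two fields are orthogonal. Hence $\sigma_-\|\int n_AD_K{\bf E}\|$ is at most the sum of the norms of the other terms, and Eq.~(\ref{N}) follows.

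Taking $A=K$ in Eqs.~(\ref{N}) and (\ref{T}), we obtain $|\int n_KD_KH|\le Cm_K$ for every configuration. By Poisson calculus, this is Eq.~(\ref{deriv}) on the torus. The torus conductivities converge pointwise in the $h_i$, and their derivatives of every order are uniformly bounded. They therefore converge together with their derivatives, which proves the claim.

Let $[R]$ be the unit mass at the radius $R$, and put
\[
G_f(\nu,R,v)=\partial_hS_f(\nu+h[R],v)\big|_{h=0}.
\]
For $\nu=0$ only one particle is involved, and
\begin{equation}\label{dilute}
G_f(0,R,v)={\cal F}[f](v).
\end{equation}
Indeed, on a torus of side $L$ the derivative is the left side of Eq.~(\ref{dipole}), evaluated with the periodic field. Cut off the whole-space dipole potential smoothly at distances of order $L$. This leaves a source of size $O(L^{-4})$ in a volume $O(L^3)$. By the Poincar\'e inequality it changes the field by $O(L^{-3/2})$ in $L^2$. So the periodic field tends to the whole-space field inside the particle.

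\section{\label{sec:response} Determination of the response to the largest particles}

\subsection{Two well-separated families}

Let $\nu$ be supported on radii at most $\theta R$, with $\theta\le1$. Put $f=S_s(\nu,\cdot)$. This profile equals $\sigma_1$ on $[0,1)$, takes values in $[\sigma_-,\sigma_+]$, and has bounded variation by fact (1). We show that, for $h\le1$,
\begin{equation}\label{two}
|S_s(\nu+h[R],v)-S_f(h[R],v)|\le C\theta^{\gamma_1}.
\end{equation}

We may take $R=1$ and $\theta$ small. Let $P$ be the family of small particles, let $d({\bf r})$ be the distance to the nearest large center, and put $V=\min\{d^3,v\}$. The two media in Eq.~(\ref{two}) are
\[
b=s(\min\{w_P,V\}),\qquad \bar b=f(V).
\]
Put $\rho=3W^{1/3}\theta$. Let $Q$ be a cube centered at the origin, with side $\ell=3^n\rho$ between $\theta^{1/2}$ and $3\theta^{1/2}$.

Given the large particles, the medium $b_0=s(\min\{w_P,V(0)\})$ is stationary and has range of dependence $\rho$. Its effective conductivity is $\bar b(0)$, so Eq.~(\ref{AS}) applies to it.

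Let $T(d)$ be the variation of $s$ on $[0,d^3]$, with $T=0$ for $d<0$. Since $d({\bf r})$ is $1$-Lipschitz,
\[
\sup_Q|b-b_0|\le T(d(0)+\ell)-T(d(0)-\ell).
\]
The density $3hd^2e^{-hd^3}$ of $d(0)$ is at most $3$. So the mean of the right side is at most $6\ell\,{\rm Var}\,s$. The matrices $A_D$ and $A_N$ are Lipschitz in the supremum norm of the conductivity. For the medium $b$ we therefore have
\begin{equation}\label{cube}
\langle|A_D-\bar b(0)|+|A_N-\bar b(0)|\rangle\le C(\theta^{\gamma/2}+\theta^{1/2}).
\end{equation}

Let ${\bf E}$ be the minimizing field for $b$, and ${\bf E}_Q$ its average over $Q$. By stationarity and the definition of $A_N$,
\begin{align*}
\sigma[b]&\ge\langle{\bf E}_Q\cdot A_N{\bf E}_Q\rangle\\
&\ge\langle\bar b(0)|{\bf E}_Q|^2\rangle-\langle|A_N-\bar b(0)|\,|{\bf E}_Q|^2\rangle .
\end{align*}
The moving average of ${\bf E}$ is a stationary curl-free field with mean ${\bf e}$. So the first term is at least $\sigma[\bar b]$. By H\"older's inequality and Meyers' estimate, the second is at most $C$ times the power $1-2/p$ of the left side of Eq.~(\ref{cube}). Thus $\sigma[b]\ge\sigma[\bar b]-C\theta^{\gamma_1}$.

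For the opposite inequality take the minimizing current ${\bf J}$, and use
\[
b^{-1}|{\bf J}|^2\ge2{\bf J}\cdot\nabla U-b|\nabla U|^2 .
\]
Let $U$ be the minimizing potential in $Q$ with boundary values ${\bf q}\cdot{\bf r}$, where ${\bf q}=A_D^{-1}{\bf J}_Q$. Since ${\bf J}$ is divergence-free, the mean of the right side over $Q$ is ${\bf J}_Q\cdot A_D^{-1}{\bf J}_Q$. The same argument now gives $1/\sigma[b]\ge1/\sigma[\bar b]-C\theta^{\gamma_1}$. This proves Eq.~(\ref{two}).

\subsection{Arbitrary size distributions}

Define the defect
\[
\Delta(\nu)=G_s(\nu,R,v)-{\cal F}[S_s(\nu,\cdot)](v).
\]
By Eq.~(\ref{dilute}), $\Delta(0)=0$. Expand both terms of Eq.~(\ref{two}) in $h$, using Eqs.~(\ref{deriv}) and (\ref{dilute}). This gives $|\Delta(\nu)|\le C(h+\theta^{\gamma_1}/h)$. With $h=\theta^{\gamma_1/2}$,
\begin{equation}\label{defect}
|\Delta(\nu)|\le C\theta^{\gamma_1/2}
\end{equation}
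whenever $\nu$ is supported on radii at most $\theta R$. The constant does not depend on the mass of $\nu$.

This estimate alone is useless when there is no gap in sizes. We therefore differentiate it. Let $\nu'$ have unit mass and also be supported on radii at most $\theta R$. Put $g(h)=\Delta(\nu+h\nu')$ for $h\ge0$. Equation (\ref{deriv}) with $k\le3$ and the smoothness of ${\cal F}$ give $|g''|\le C$. For every $\eta>0$, Taylor's formula gives
\[
|g'|\le\frac2\eta\sup|g|+\frac\eta2\sup|g''| .
\]
Choosing $\eta=\theta^{\gamma_2}$, where $\gamma_2=\gamma_1/4$, we find
\begin{equation}\label{gprime}
|g'|\le C\theta^{\gamma_2}.
\end{equation}

Now build $\mu$ from its smallest radii upward. Let $R(\tau)$, $0\le\tau\le t$, be its nondecreasing quantile function, and put $\mu_\tau=\int_0^\tau[R(\tau')]\,d\tau'$. Take $R=R(\tau)$ in the definition of $\Delta$, and partition $[0,\tau]$ by points $\tau_j$. By Eq.~(\ref{gprime}),
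\[
|\Delta(\mu_{\tau_{j+1}})-\Delta(\mu_{\tau_j})|\le C(\tau_{j+1}-\tau_j)\left[\frac{R(\tau_{j+1})}{R(\tau)}\right]^{\gamma_2}.
\]
Summing over $j$ and refining the partition, we obtain, uniformly in $v$,
\begin{equation}\label{defect2}
|\Delta(\mu_\tau)|\le C\int_0^\tau\left[\frac{R(\tau')}{R(\tau)}\right]^{\gamma_2}d\tau' .
\end{equation}

The function $f_\tau=S_s(\mu_\tau,\cdot)$ satisfies
\[
f_\tau(v)=s(v)+\int_0^\tau G_s(\mu_{\tau'},R(\tau'),v)\,d\tau' .
\]
On the torus this is Poisson calculus, and it passes to the limit by bounded convergence. So $f_\tau$ solves Eq.~(\ref{flow}) with a source term bounded by Eq.~(\ref{defect2}). Put $\alpha=\min\{\gamma_2,1-2/p\}$ and
\begin{equation}\label{omega}
\omega=\iint\left[\frac{\min(R,R')}{\max(R,R')}\right]^{\alpha}\mu(dR)\,\mu(dR').
\end{equation}
The integral of the right side of Eq.~(\ref{defect2}) over $0\le\tau\le t$ is at most $C\omega$. Gronwall's inequality in the supremum norm gives
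\begin{equation}\label{poisson}
|S_s(\mu,W)-\Sigma(t,W)|\le C\omega .
\end{equation}

\section{\label{sec:hard} The case of hard cores}

We show that rejecting the overlapping cores changes the conductivity and the concentrations by $O(\omega)$.

For trial particles $y\ne z$ with $R_y\le R_z$, let $L_{yz}$ be the layer
\[
R_z\le|{\bf r}-{\bf r}_z|\le R_z+(1+W^{1/3})R_y .
\]
Let $Z$ be the union of the sets $B_y\cap L_{yz}$ over all such pairs. Outside $Z$, the functions $w_X$ and $w_P$ agree after truncation to $[1,W]$.

To see this, suppose that they differ at ${\bf r}$. Then $w_P<W$, $w_X>1$, and $w_P<w_X$. The particle $y$ that realizes $w_P$ was rejected, so its core overlaps that of an accepted $z$ with $R_z\ge R_y$. The point ${\bf r}$ lies in $B_y$ and outside the core of $z$. Hence it lies in $L_{yz}$.

Let $a^\pm$ equal $\sigma_\pm$ on $Z$ and $s(w_P)$ elsewhere. Both $\sigma_{\rm eff}$ and $S_s(\mu,W)$ lie between $\sigma[a^-]$ and $\sigma[a^+]$. The media $a^\pm$ are finite-range functions of $P$, so we may estimate them on the torus.

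Suppose two conductivities $a,a'$ on the torus differ only in a set $\Omega$. The energy estimate for ${\bf E}'-{\bf E}$ gives
\begin{equation}\label{energy}
\int|{\bf E}'-{\bf E}|^2\le C\int_\Omega|{\bf E}|^2 .
\end{equation}
Also, $H'-H$ is the mean of $(a'-a){\bf E}\cdot{\bf E}'$. So $|H'-H|$ is at most $C\int_\Omega|{\bf E}|^2$ divided by the torus volume $L^3$. It remains to bound $\langle\int_Z|{\bf E}|^2\rangle$, where ${\bf E}$ is the field of $P$.

Let superscripts indicate added particles. By Mecke's formula,
\[
\Big\langle\int_Z|{\bf E}|^2\Big\rangle\le\iint_{R_y\le R_z}\!\!n_\mu(dy)\,n_\mu(dz)\Big\langle\int_{B_y\cap L_{yz}}\!\!|{\bf E}^{yz}|^2\Big\rangle .
\]
Equation (\ref{energy}) gives $\int_{B_y}|{\bf E}^{yz}|^2\le C\int_{B_y}|{\bf E}^z|^2$. The balls $B_y$ that meet $L_{yz}$ lie in a layer $L'$ of thickness $CR_y$ about the surface of the core of $z$. Integration over ${\bf r}_y$ therefore gives at most $C\int_{L'}|{\bf E}^z|^2$.

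The layer $L'$ and the ball $B_z$ lie in a ball $B$ of radius $CR_z$, of which $L'$ fills a fraction at most $CR_y/R_z$. H\"older's inequality, Meyers' estimate, and Eq.~(\ref{energy}) give
\[
\int_{L'}|{\bf E}^z|^2\le C\left(\frac{R_y}{R_z}\right)^{1-2/p}\int_{2B}|{\bf E}|^2 .
\]
Integrating over ${\bf r}_z$ and both radii, we get $\langle\int_Z|{\bf E}|^2\rangle\le C\omega L^3$. The same count without the weight $|{\bf E}|^2$ shows that $Z$ has volume fraction at most $C\omega$. With Eqs.~(\ref{void}) and (\ref{poisson}), we conclude that
\begin{gather}
|\sigma_{\rm eff}-\Sigma(t,W)|\le C\omega,\label{hard1}\\
0\le1-e^{-tw}-\phi(w)\le C\omega\quad(1\le w\le W).\label{hard2}
\end{gather}

These bounds also hold, with $\omega=t^2$, for the equilibrium fluid of equal hard spheres at activity $3t/(4\pi R^3)$, if $t<1/8$. We use the construction of \cite{FFG}. Trial spheres are born at a rate equal to the activity and live for exponential times of unit mean. A newborn sphere is accepted if its core overlaps no accepted living core. The spheres alive at time zero form $P$, and the accepted ones among them form the equilibrium fluid.

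Now let $Z$ be the union of the balls $B_y$, $y\in P$, whose cores overlap some trial core alive at their birth. If that trial sphere still lives, it forms an overlapping pair with $y$ in $P$. Such pairs contribute at most $Ct^2L^3$ to $\langle\int_Z|{\bf E}|^2\rangle$, by Mecke's formula and Eq.~(\ref{energy}). The dead spheres are independent of the living ones and affect a given $y$ with probability at most $8t$. They contribute at most $8t\cdot CtL^3$. The rest of the argument is unchanged.

\section{\label{sec:equations} Equations for effective conductivity}

We now express the result through the actual volume concentrations. Consider any statistically homogeneous and isotropic dispersion with $c>0$ and $\phi(W)<1$. Label its level surfaces by
\[
\xi(w)=-\ln[1-\phi(w)],
\]
and put $\xi_0=\xi(1)$ and $\xi_M=\xi(W)$. Define $\tilde s$ by $\tilde s(\xi(w))=s(w)$, with $\tilde s=\sigma_0$ for $\xi\ge\xi_M$. For $0\le\tau\le1$ and $\xi\ge\xi_0$, solve
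\begin{align}
\frac{\partial\tilde\Sigma}{\partial\tau}&=3\xi\,\tilde\Sigma\,\frac{Y-\tilde\Sigma}{Y+2\tilde\Sigma},&\tilde\Sigma(0,\xi)&=\tilde s(\xi),\label{main1}\\
\frac{\partial Y}{\partial\xi}&=\frac{(\tilde\Sigma-Y)(Y+2\tilde\Sigma)}{3\xi\,\tilde\Sigma},&Y(\tau,\xi_0)&=\sigma_1,\label{main2}
\end{align}
and set $\sigma_*=\tilde\Sigma(1,\xi_M)$. These equations use exactly the data that enter Eq.~(\ref{SS}).

\emph{For the dispersions of Sec.~\ref{sec:basics}, with any size distribution and any profile (\ref{profile}),}
\begin{equation}\label{bound}
|\sigma_{\rm eff}-\sigma_*|\le C\omega,
\end{equation}
\emph{where $\omega$ is given by Eq.~(\ref{omega}) and $C$ is independent of the radii. The same holds for equal hard spheres in equilibrium when $t<1/8$.}

Indeed, Eq.~(\ref{hard2}) gives $0\le tw-\xi(w)\le C\omega$ for $1\le w\le W$. Write $s$ as a superposition of steps. The step at $w$ sits at $\xi(w)$ in $\tilde s$ and at $tw$ in $s(\xi/t)$. So these two profiles differ in $L^1$ by at most $C\omega\,{\rm Var}\,s$, and both equal $\sigma_0$ at $\xi=tW$. Properties (a)--(c) of Sec.~\ref{sec:flow} give $|\sigma_*-\Sigma(t,W)|\le C\omega$. Equation (\ref{hard1}) completes the proof.

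Two cases are of particular interest. First, one always has $\omega\le t^2$, and $c=t+O(t^2)$. So the error is $O(c^2)$ for every size distribution, including equal spheres.

Second, if $\mu$ is uniform in $\ln R$ over a range $\Lambda=\ln(R_{\max}/R_{\min})$, then
\begin{equation}\label{Lambda}
\omega\le\frac{2t^2}{\alpha\Lambda}.
\end{equation}
More generally, $\omega\to0$ whenever the largest mass of $\mu$ in an octave of radii tends to zero at fixed $t$. In this limit
\begin{equation}\label{broad}
c=1-e^{-t},\quad \phi(w)=1-(1-c)^w,\quad \sigma_{\rm eff}=\sigma_* .
\end{equation}
Every concentration $0<c<1$ is covered, and the limit does not depend on the shape of the distribution.

For a shell of $M$ uniform layers with outer surfaces $\xi_1<\dots<\xi_M$, property (a) reduces Eqs.~(\ref{main1}) and (\ref{main2}) to a triangular system. Counting the matrix as layer $M+1$, we have
\begin{gather}
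\frac{d\Sigma_m}{d\tau}=3\xi_{m-1}\Sigma_m\beta_m,\quad
\beta_m=\frac{Y_{m-1}-\Sigma_m}{Y_{m-1}+2\Sigma_m},\nonumber\\
Y_m=\Sigma_m\frac{\xi_m+2\xi_{m-1}\beta_m}{\xi_m-\xi_{m-1}\beta_m},\quad Y_0=\sigma_1 .\label{layers}
\end{gather}
The initial values $\Sigma_m(0)$ are the layer conductivities, and $\sigma_*=\Sigma_{M+1}(1)$.

\section{\label{sec:comparison} Comparison with analytical results}

\subsection{Testing the compact-group equation at low concentration}

Equations (\ref{hard1}) and (\ref{hard2}) give the expected one-particle result
\[
\sigma_{\rm eff}=\sigma_0+c\,{\cal F}[s](W)+O(c^2).
\]
In contrast, Eq.~(\ref{SS}) gives
\[
\sigma_{\rm B}=\sigma_0+3\sigma_0c\int_0^W\frac{s-\sigma_0}{s+2\sigma_0}\,dw+O(c^2).
\]
For a uniform shell put $x_i=\sigma_i/\sigma_0$. The two expressions yield
\begin{equation}\label{diff}
\frac{\sigma_{\rm eff}-\sigma_{\rm B}}{\sigma_0}=\frac{18(W-1)(x_2-1)(x_1-x_2)^2}{(x_1+2)(x_2+2)\,D}\,c+O(c^2),
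\end{equation}
where
\[
D=(W-1)(x_2+2)(x_1+2x_2)+3x_2(x_1+2)>0 .
\]
So Eq.~(\ref{SS}) has the correct initial slope only if the shell is absent or has the conductivity of the core or of the matrix. In particular, it is not exact for the equal-sphere model of \cite{SS}.

The error can reverse the predicted effect. For $\sigma_1\to0$, the slope of $\sigma_{\rm B}$ is
\[
3\sigma_0\left[(W-1)\frac{x_2-1}{x_2+2}-\frac12\right].
\]
If $W\le3/2$, which includes all $\delta_M\le0.14$, this is negative however well the shell conducts. The true slope is positive as soon as $x_2>(2W+1)/(2W-2)$. By continuity, the signs also disagree for small $\sigma_1>0$.

\subsection{Realizability and weak contrast}

The value $\sigma_*$ is realizable whatever the statistics of the original dispersion. Apply Eq.~(\ref{poisson}) with $t=\xi_0$, the profile $\tilde s(\xi_0w)$, and $\Lambda\to\infty$. By Eq.~(\ref{void}), these isotropic Poisson media have the same distribution of local conductivity as the dispersion. Their effective conductivities tend to $\sigma_*$.

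Hence both $\sigma_*$ and $\sigma_{\rm eff}$ lie between the Hashin--Shtrikman bounds \cite{HS} $\psi(\sigma_-)$ and $\psi(\sigma_+)$, where
\[
\psi(\lambda)=\langle q\rangle^{-1}-2\lambda,\qquad q=(\sigma+2\lambda)^{-1}.
\]
For $\lambda\ge\sigma_-$,
\[
\psi'(\lambda)=2\,\frac{\langle q^2\rangle-\langle q\rangle^2}{\langle q\rangle^2}\le\frac{(\sigma_+-\sigma_-)^2}{18\sigma_-^2}.
\]
Therefore, for every isotropic dispersion covered by Eqs.~(\ref{main1}) and (\ref{main2}),
\begin{equation}\label{weak}
|\sigma_{\rm eff}-\sigma_*|\le\frac{(\sigma_+-\sigma_-)^3}{18\sigma_-^2}.
\end{equation}
The new equations thus keep the second-order accuracy in the contrast that Eq.~(\ref{SS}) has.

\subsection{Uniform particles}

For $\sigma_2=\sigma_1$, Eq.~(\ref{layers}) integrates to Bruggeman's differential rule \cite{Bruggeman},
\[
\frac{\sigma_1-\sigma_*}{\sigma_1-\sigma_0}\left(\frac{\sigma_0}{\sigma_*}\right)^{1/3}=1-\phi(W).
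\]
This agrees with the known result for hierarchical media \cite{Avellaneda}. For coated particles, a single equation of this kind does not suffice, because the $\Sigma_m$ of the shell layers evolve along with the matrix.

\section{\label{sec:application} Application to composite electrolytes and discussion}

Consider one uniform shell in the limit (\ref{broad}), and use $t=-\ln(1-c)$ as the variable. Let $\Sigma_{\rm s}$ be the effective conductivity of the shell material loaded with cores. Equation (\ref{layers}) becomes
\begin{gather}
\frac{d\Sigma_{\rm s}}{dt}=3\Sigma_{\rm s}\beta,\qquad\beta=\frac{\sigma_1-\Sigma_{\rm s}}{\sigma_1+2\Sigma_{\rm s}},\nonumber\\
\frac{d\sigma_*}{dt}=3W\sigma_*\frac{Y-\sigma_*}{Y+2\sigma_*},\qquad Y=\Sigma_{\rm s}\frac{W+2\beta}{W-\beta},\label{one}
\end{gather}
with $\Sigma_{\rm s}(0)=\sigma_2$ and $\sigma_*(0)=\sigma_0$.

Let $\sigma_1\le\sigma_0<\sigma_2$ and $W>1$. Then $\Sigma_{\rm s}$ decreases to $\sigma_1$. So does $Y$, with $dY/dt<0$, since it is the conductivity of a coated sphere with coating $\Sigma_{\rm s}$. At any zero of $\sigma_*-Y$, the derivative of this difference is $-dY/dt>0$. So there is at most one zero.

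If $Y(0)\le\sigma_0$, then $\sigma_*$ decreases throughout. If $Y(0)>\sigma_0$, then $\sigma_*$ rises above $\sigma_0$ and must meet $Y$, because $Y\to\sigma_1\le\sigma_0$. It decreases afterwards. \emph{Thus conduction is enhanced if and only if $Y(0)>\sigma_0$, and the curve then has exactly one maximum.} By Eq.~(\ref{hard1}), the rise and the subsequent fall also occur for all sufficiently broad finite distributions.

Now let $\sigma_1\to0$ in Eq.~(\ref{one}). Then $\beta=-1/2$, $\Sigma_{\rm s}=\sigma_2(1-c)^{3/2}$, and $Y=\kappa\Sigma_{\rm s}$. Here and below
\[
\kappa=\frac{2(W-1)}{2W+1},\qquad\lambda=\frac{W-1}{3W}.
\]
For $\zeta=\sigma_*/\Sigma_{\rm s}$ we find
\[
\frac{d\ln\sigma_*}{dt}=\frac{3W(\kappa-\zeta)}{\kappa+2\zeta},\quad
\frac{d\ln(1-\zeta)}{dt}=-\frac{3(W-1)\zeta}{\kappa+2\zeta}.
\]
So $\ln(1-\zeta)-\lambda\ln\sigma_*$ has the constant derivative $1-W$. Integration gives
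\begin{equation}\label{closed}
\frac{\sigma_2(1-c)^{3/2}-\sigma_*}{\sigma_2-\sigma_0}\left(\frac{\sigma_0}{\sigma_*}\right)^{\lambda}=(1-c)^{W+1/2}.
\end{equation}
This equation has a unique positive root. For other statistics, $\sigma_*$ is given by the same formula with $W$ replaced by $\xi_M/\xi_0$.

Enhancement occurs when $\kappa\sigma_2>\sigma_0$. At the maximum $\zeta=\kappa$, and Eq.~(\ref{closed}) gives
\begin{gather}
1-c_{\max}=\left\{\frac{\sigma_0}{\kappa\sigma_2}\left[\frac{(1-\kappa)\sigma_2}{\sigma_2-\sigma_0}\right]^{1/\lambda}\right\}^{2/(6W+3)},\nonumber\\
\sigma_{\max}=\kappa\sigma_2(1-c_{\max})^{3/2}.\label{max}
\end{gather}
At high contrast, $\sigma_{\max}/\sigma_0$ grows as $(\sigma_2/\sigma_0)^{2W/(2W+1)}$. The position of the maximum depends on the conductivities, unlike the purely geometric position that Eq.~(\ref{SS}) predicts in this regime \cite{SS}.

These results have definite limits. The constant in Eq.~(\ref{bound}) and the exponent $\alpha$ depend on the contrast and have not been evaluated. Equations (\ref{closed}) and (\ref{max}) are obtained by broadening the distribution first and letting $\sigma_1\to0$ afterwards; we have not proved that these limits commute. For equal spheres we have only the $O(c^2)$ estimate and Eq.~(\ref{weak}). In particular, $\sigma_*$ does not describe their percolation threshold, and nothing here contradicts the usefulness of Eq.~(\ref{SS}) as a fitting formula in that regime.

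\section{\label{sec:conclusion} Conclusion}

We have obtained the following results.

(i) Equations (\ref{main1}) and (\ref{main2}) give the static conductivity of hard-core--penetrable-shell dispersions with an arbitrary shell profile of bounded variation. For sequential packings, the error obeys Eq.~(\ref{bound}) for every size distribution. It vanishes at all concentrations as the distribution broadens, at the rate $O(1/\Lambda)$ for a log-uniform distribution.

(ii) For equal spheres, sequentially packed or in equilibrium, the error is $O(c^2)$. The compact-group equation, which uses the same data, has the first-order error (\ref{diff}) and can give the wrong sign for the effect of the filler.

(iii) For broadly polydisperse fillers with uniform conducting shells, the criterion for enhanced conduction and the uniqueness of the maximum are proved. In the limit of insulating cores, the conductivity and its maximum are given by Eqs.~(\ref{closed}) and (\ref{max}).

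\begin{thebibliography}{99}
\bibitem{SS} M.~Ya. Sushko and A.~K. Semenov, Phys. Rev. E \textbf{100}, 052601 (2019); arXiv:1811.10591.
\bibitem{Liang} C.~C. Liang, J. Electrochem. Soc. \textbf{120}, 1289 (1973).
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962).
\bibitem{Torquato} S. Torquato, \emph{Random Heterogeneous Materials} (Springer, New York, 2002).
\bibitem{Torquato84} S. Torquato, J. Chem. Phys. \textbf{81}, 5079 (1984).
\bibitem{DG16} M. Duerinckx and A. Gloria, Arch. Ration. Mech. Anal. \textbf{220}, 297 (2016).
\bibitem{DG22} M. Duerinckx and A. Gloria, A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process, arXiv:2201.01566.
\bibitem{DGCM} M. Duerinckx and A. Gloria, The Clausius--Mossotti formula, arXiv:2211.05379.
\bibitem{Bruggeman} D.~A.~G. Bruggeman, Ann. Phys. (Leipzig) \textbf{24}, 636 (1935).
\bibitem{Sen} P.~N. Sen, C. Scala, and M.~H. Cohen, Geophysics \textbf{46}, 781 (1981).
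\bibitem{Norris} A.~N. Norris, Mech. Mater. \textbf{4}, 1 (1985).
\bibitem{Avellaneda} M. Avellaneda, Commun. Pure Appl. Math. \textbf{40}, 527 (1987).
\bibitem{Milton85} G.~W. Milton, Commun. Math. Phys. \textbf{99}, 463 (1985).
\bibitem{Shen} Z. Shen, Y. Xu, and J. Zhuge, Quantitative homogenization of elliptic equations with infinitely many scales, arXiv:2605.02561.
\bibitem{GB} E.~J. Garboczi and J.~G. Berryman, Concr. Sci. Eng. \textbf{2}, 88 (2000).
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, Berlin, 1994).
\bibitem{BP} A. Bourgeat and A. Piatnitski, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{40}, 153 (2004).
\bibitem{Meyers} N.~G. Meyers, Ann. Scuola Norm. Sup. Pisa \textbf{17}, 189 (1963).
\bibitem{AS} S.~N. Armstrong and C.~K. Smart, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49}, 423 (2016).
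\bibitem{AKM} S. Armstrong, T. Kuusi, and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity} (Springer, Cham, 2019).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017), Chaps.~4 and 19.
\bibitem{Dong} L. Dong, G.~Q. Gu, and K.~W. Yu, Phys. Rev. B \textbf{67}, 224205 (2003).
\bibitem{MiltonBook} G.~W. Milton, \emph{The Theory of Composites} (Cambridge University Press, Cambridge, 2002), Chap.~7.
\bibitem{GGMN} A. Giunti, C. Gu, J.-C. Mourrat, and M. Nitzschner, Smoothness of the diffusion coefficients for particle systems in continuous space, arXiv:2112.06123.
\bibitem{FFG} P.~A. Ferrari, R. Fern\'andez, and N.~L. Garcia, Stoch. Process. Appl. \textbf{102}, 63 (2002).
\end{thebibliography}

\end{document}
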